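\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of uniqueness in Calder\'on's problem]{A short proof of uniqueness in Calder\'on's problem for $W^{1,n}$ conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a uniformly elliptic conductivity in $W^{1,n}(\Omega)$ is determined by its Dirichlet-to-Neumann map, where $\Omega\subset\R^n$ is a bounded Lipschitz domain and $n\geq3$. This contains Haberman's theorem for $3\leq n\leq 6$. The proof uses neither the Stein--Tomas theorem nor the trace norm method of Chen, Jiang, Liu and Tao. It shows directly that the complex geometrical optics remainder of least norm is small on average.
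\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded Lipschitz domain $\Omega\subset\R^n$ and a real function $\gamma$ on $\Omega$ which is uniformly elliptic, meaning that $c\leq\gamma\leq c^{-1}$ for some $c>0$. For $f\in H^{1/2}(\partial\Omega)$, let $u_f\in H^1(\Omega)$ be the solution of $\dv(\gamma\nabla u_f)=0$ with trace $f$. The Dirichlet-to-Neumann map $\Lambda_\gamma$ is given by the symmetric bilinear form
\[
\pair{\Lambda_\gamma f,g}=\int_\Omega\gamma\nabla u_f\cdot\nabla v\,dx,
\]
where $v$ is any function in $H^1(\Omega)$ with trace $g$. Our purpose is to give a short proof of the following result.

\begin{theorem}\label{main}
Let $n\geq3$, and let $\gamma_1,\gamma_2\in W^{1,n}(\Omega)$ be uniformly elliptic. If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$.
\end{theorem}

Haberman \cite[Theorem 1.1]{Hab15} proved this for $n=3,4$. For $n=5,6$ he proved uniqueness in $W^{s,p}(\Omega)$, where
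\[
s=1+(1-\theta)\Big(\frac12-\frac2n\Big),\qquad p=\frac{n}{1-\theta},\qquad 0\leq\theta<1.
\]
Since $s>1$ and $p\geq n$, these spaces lie in $W^{1,n}(\Omega)$. Theorem~\ref{main} therefore covers every case of his theorem.

The question goes back to Calder\'on \cite{Cal80}. For $n\geq3$ it was answered for regular conductivities by Sylvester and Uhlmann \cite{SU87}, and for conductivities with about $3/2$ derivatives in \cite{Bro96,BT03}, among other works. Haberman and Tataru \cite{HT13} reached $C^1$, and Caro and Rogers \cite{CR16} reached the full Lipschitz class. Haberman's exponents for $n\geq5$ were improved in \cite{HKL21,PV21} using bilinear restriction estimates. Recently Chen, Jiang, Liu and Tao proved Theorem~\ref{main} for $n\geq4$ \cite{CJLT26a}. They then extended their method to uniformly elliptic $W^{1,2}$ conductivities for all $n\geq3$ \cite{CJLT26b}; see also Liu \cite{Liu26} for H\"older conductivities. Thus Theorem~\ref{main} is known, and our contribution is the proof.

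Following \cite{SU87}, one passes to the operator $-\Delta+q$ with $q=\gamma^{-1/2}\Delta\gamma^{1/2}$ and looks for complex geometrical optics (CGO) solutions
\begin{equation}\label{ansatz}
e^{\rho\cdot x}(e^{i\xi\cdot x}+\psi).
\end{equation}
Here $\tau=\abs\rho$ is large, and $\xi$ lies on the sphere $\Sigma_\rho=\{\xi\perp\rho,\ \abs\xi=\tau\}$. The remainder $\psi$ has to be small in a space $X$ of the kind introduced in \cite{HT13}. It is known from that paper that the source $qe^{i\xi\cdot x}$ is small in $X^*$ on average. The difficulty lies with the multiplication operator $m_q:X\to X^*$.

Haberman shows that $m_q$ has small norm for suitable $\rho$. He combines the Stein--Tomas theorem with decompositions in modulation, frequency and directional frequency, and the resulting sums lose derivatives when $n\geq5$. Chen, Jiang, Liu and Tao instead discard $o(\tau^{n-2})$ bad directions, which they count with a Hilbert--Schmidt norm. They then replace $e^{i\xi\cdot x}$ by superpositions satisfying compatibility conditions, estimate the trace norm of an operator on $L^2(S^{n-2})$, and recover the potential by testing this operator against small rotations.

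We keep their idea of discarding a finite-dimensional space, but we also keep the ordinary solutions \eqref{ansatz}. Two observations make this possible.

The first is that there are on average only $o(\tau^{n-3})$ bad directions. Write $q=\dv F$. When two functions interact whose frequencies are at distances $\mu\leq\nu$ from $\Sigma_\rho$, we cut $F$ at height $\mu$, as in Cwikel's proof of his singular value estimate \cite{Cwi77}. The parts below the cuts add up to a bounded operator. The parts above the cuts add up to an operator whose squared Hilbert--Schmidt norm is on average at most a constant times
\[
\tau^{n-3}\sum_{\mu\text{ dyadic}}\mu\int_{\abs F>\mu}\abs F^2\,dx\leq 2\tau^{n-3}\norm F_3^3 .
\]
After subtracting a smooth field, we may take $F$ small.

The second is that this many directions are harmless if we choose the remainder $\psi$ of least norm. By duality, $\norm\psi_X$ is the norm of the functional $f\mapsto\pair{f,e^{i\xi\cdot x}}$ on a Hilbert space of compactly supported distributions, and this space does not depend on $\xi$. Any one direction in it contributes $O(\tau^{3-n})$ to the mean of $\norm\psi_X^2$ over $\Sigma_\rho$.

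The construction is the same in every dimension, and its tools are Plancherel's theorem and the inequalities of H\"older and Sobolev. As in \cite{Hab15,CJLT26a}, we quote a boundary determination theorem in order to extend the conductivities beyond $\Omega$. No other result on the inverse problem is assumed.

\section{Notation}

Fix $n\geq3$ and an open ball $B\supset\overline\Omega$. Implicit constants depend only on $n$, $B$ and fixed cutoff functions. The Fourier transform is unitary, the pairing $\pair{\cdot,\cdot}$ is bilinear, and $e_\xi(x)=e^{i\xi\cdot x}$.

For $\rho\in\R^n$ with $\tau=\abs\rho\geq2$, let $P_\rho=-e^{-\rho\cdot x}\Delta e^{\rho\cdot x}$. Its transpose is $P_{-\rho}$. If $\xi_1$ and $\xi'$ are the components of $\xi$ parallel and perpendicular to $\rho$, its symbol is
\[
p_\rho(\xi)=\abs\xi^2-\tau^2-2i\rho\cdot\xi
=\big(\xi_1-i(\tau-\abs{\xi'})\big)\big(\xi_1-i(\tau+\abs{\xi'})\big).
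\]
The first factor has modulus $d(\xi):=\dist(\xi,\Sigma_\rho)$, and the modulus of the second lies between $\max(\tau,d)$ and $2\tau+d$. Hence
\begin{equation}\label{symbol}
\abs{p_{\pm\rho}}\sim d\,(\tau+d).
\end{equation}
Define the weight $w=(1+d)(\tau+d)$. It is even, and since $d$ is $1$-Lipschitz,
\begin{equation}\label{weight}
\tau\leq w(\eta)\leq(1+\abs{\eta-\xi})^2\,w(\xi).
\end{equation}
Let $X$ and $X^*$ be the spaces $H^1(\R^n)$ and $H^{-1}(\R^n)$ with the Hilbert norms
\[
\norm u_X=\norm{w^{1/2}\hat u}_2,\qquad \norm f_{X^*}=\norm{w^{-1/2}\hat f}_2 .
\]
These norms are dual to each other. They depend on $\rho$, and are the same for $\rho$ and $-\rho$. Up to a frequency translation they are equivalent to the $X^{\pm1/2}_\zeta$ norms of \cite{HT13}. All operator norms and Hilbert--Schmidt norms below refer to maps $X\to X^*$. For example, $\norm{P_{\pm\rho}}\lesssim1$ by \eqref{symbol}.

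If $q=\dv F$ with $F\in L^n$, we define $m_qu=qu$ for $u\in H^1$ by
\[
\pair{qu,v}=-\int F\cdot\nabla(uv)\,dx,\qquad v\in H^1.
\]
The inequalities of H\"older and Sobolev give
\begin{equation}\label{sobolev}
\abs{\pair{qu,v}}\lesssim\norm F_n\norm{\nabla u}_2\norm{\nabla v}_2 .
\end{equation}
So this form is the continuous extension of $\pair{q,uv}$ from test functions. We call $q$ \emph{admissible} if it has compact support in $B$ and $q=\dv F$ for some $F\in L^2(\R^n)\cap L^n(\R^n)$. In that case the form extends to $u,v\in H^1(B)$ by inserting a cutoff.

The letters $M,\mu,\nu$ denote powers of two with $M\geq2$ and $1\leq\mu,\nu\leq M$, and we always take $\tau\in[M,2M]$. We write $\E$ for the average over $\tau\in[M,2M]$ and $U\in O(n)$ with respect to normalized Lebesgue and Haar measure. Under this average $\rho=\tau U_1$, where $U_1,\dots,U_n$ are the columns of $U$. Then $\Sigma_\rho=\tau U\Sigma_*$, where $\Sigma_*=\{\theta:\theta_1=0,\ \abs\theta=1\}$. Let $\sigma$ be the uniform probability measure on $\Sigma_\rho$. If $\theta\in\Sigma_*$ depends only on $\tau$, the right invariance of Haar measure gives
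\begin{equation}\label{haar}
\E\,\Phi(\pm\rho,\tau U\theta)=\E\int_{\Sigma_\rho}\Phi(\rho,\xi)\,d\sigma(\xi)
\end{equation}
for every Borel function $\Phi\geq0$.

\section{Bilinear estimates}

Partition frequency space into the sets
\[
A_\mu=\{\mu\leq1+d<2\mu\}\quad(\mu<M),\qquad A_M=\{1+d\geq M\},
\]
and define $u_\mu$ by $\hat u_\mu=1_{A_\mu}\hat u$. Since $\tau+d\sim\tau+\abs\xi$, we have
\begin{equation}\label{shell}
w(\xi)\sim\frac\mu\tau\,(\tau^2+\abs\xi^2)\quad\text{on }A_\mu,\qquad 1\leq\mu\leq M.
\end{equation}
The next lemma adapts the splitting of \cite{Cwi77}.

\begin{lemma}\label{split}
Let $F\in L^2\cap L^n$, and put $F^\mu=1_{\{\abs F>\mu\}}F$. Then $m_{\dv F}=S+K$, where $\norm S\lesssim1+\norm F_n$ and
\begin{equation}\label{hs}
\norm K_{\HS}^2\lesssim\sum_{\mu<M}\frac1{\mu M}\int_{A_\mu}\norm{e_\xi\dv F^\mu}_{X^*}^2\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Writing $\mu\wedge\nu=\min(\mu,\nu)$, define
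\begin{align*}
\pair{Su,v}&=-\sum_{\mu,\nu}\int_{\abs F\leq\mu\wedge\nu}F\cdot\nabla(u_\mu v_\nu)\,dx-\int F^M\cdot\nabla(u_Mv_M)\,dx,\\
\pair{Ku,v}&=-\sum_{\mu\wedge\nu<M}\int F^{\mu\wedge\nu}\cdot\nabla(u_\mu v_\nu)\,dx .
\end{align*}
Then $S+K=m_{\dv F}$. By \eqref{sobolev} and \eqref{shell}, the term containing $F^M$ is $O(\norm F_n\norm u_X\norm v_X)$.

For the rest of $S$, set
\[
a_\mu=(\mu/\tau)^{1/2}\big(\tau^2\abs{u_\mu}^2+\abs{\nabla u_\mu}^2\big)^{1/2},
\]
and define $b_\nu$ in the same way from $v$. By \eqref{shell} we have $\sum\norm{a_\mu}_2^2\sim\norm u_X^2$ and $\sum\norm{b_\nu}_2^2\sim\norm v_X^2$. The product rule gives $\abs{\nabla(u_\mu v_\nu)}\leq(\mu\nu)^{-1/2}a_\mu b_\nu$. Hence the double sum in $S$ is bounded by
\[
\int\Big(\sum_{\mu\geq\abs F}(\abs F/\mu)^{1/2}a_\mu\Big)\Big(\sum_{\nu\geq\abs F}(\abs F/\nu)^{1/2}b_\nu\Big)\,dx .
\]
Since $\sum_{\mu\geq t}t/\mu\leq2$ for all $t\geq0$, Cauchy--Schwarz bounds this by
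\[
2\int\Big(\sum_\mu a_\mu^2\Big)^{1/2}\Big(\sum_\nu b_\nu^2\Big)^{1/2}dx\lesssim\norm u_X\norm v_X .
\]

As a bilinear form in $w^{1/2}\hat u$ and $w^{1/2}\hat v$, the operator $K$ has the symmetric kernel which equals
\[
(2\pi)^{-n/2}\,\frac{(\dv F^{\mu\wedge\nu})^\wedge(-\xi-\eta)}{w(\xi)^{1/2}\,w(\eta)^{1/2}}\quad\text{on }A_\mu\times A_\nu,\qquad\mu\wedge\nu<M,
\]
and vanishes on $A_M\times A_M$. The $L^2$ norm of this kernel is $\norm K_\HS$. By symmetry it suffices to integrate its squared modulus over the blocks with $\mu\leq\nu$. For $\xi\in A_\mu$ we use $w(\xi)\geq\mu M$ and extend the $\eta$ integral to $\R^n$. This gives \eqref{hs}, because $w$ is even and
\begin{equation}\label{modulated}
\norm{e_\xi f}_{X^*}^2=\int\frac{\abs{\hat f(k)}^2}{w(\xi+k)}\,dk
\end{equation}
for every $f\in H^{-1}$.
\end{proof}

\section{Averaging}

Let $d_*(\theta)=\dist(\theta,\Sigma_*)$. For any ball $B_t$ of radius $t$ we have
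\begin{equation}\label{volume}
\abs{B_t\cap\{d_*\leq s\}}\lesssim\min(s,t)^2\,t^{n-2}.
\end{equation}
This is trivial for $s\geq t$. For $s<t$ it holds because the part of $\Sigma_*$ in the doubled ball is covered by $O((t/s)^{n-2})$ balls of radius $s$. Integrating \eqref{volume} against $s^{-2}\,ds$ gives
\begin{equation}\label{inverse}
\int_{B_t}d_*(\theta)^{-1}\,d\theta\lesssim t^{n-1}.
\end{equation}

For $\theta\in\Sigma_*$, the following is the averaging estimate of \cite{HT13}, with the average taken over $O(n)$ as in \cite{NS14,Hab15}. We need it off $\Sigma_*$ as well.

\begin{lemma}\label{average}
If $F\in L^2$ and $\abs\theta\leq2$, then
\[
\E\norm{e_{\tau U\theta}\dv F}_{X^*}^2\lesssim\int\min(1,\abs k/M)\,\abs{\hat F(k)}^2\,dk\leq\norm F_2^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{modulated}, it is enough to show for $k\neq0$ that
\[
\E\,w(\tau U\theta+k)^{-1}\lesssim\abs k^{-2}\min(1,\abs k/M).
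\]
If $\abs k\geq12M$, then $d(\tau U\theta+k)\geq\abs k-3\tau\geq\abs k/2$, and we use $w\geq d^2$.

If $\abs k<12M$, put $t=\abs k/M$ and $z=U^{-1}k/\tau$. The distribution of $z$ is rotation invariant, is supported in $\{t/2\leq\abs z\leq t\}$, and has density $O(t^{-n})$. Also
\[
w(\tau U\theta+k)\geq\tau\,d(\tau U\theta+k)=\tau^2d_*(\theta+z).
\]
By \eqref{inverse} the average is $O(M^{-2}t^{-1})=O(M^{-1}\abs k^{-1})$, as required.
\end{proof}

This one lemma controls both the source and the Hilbert--Schmidt part of $m_q$.

\begin{theorem}\label{estimates}
Let $q$ be admissible. Then
\begin{equation}\label{source}
\E\int_{\Sigma_\rho}\norm{qe_\xi}_{X^*}^2\,d\sigma(\xi)\to0\quad\text{as }M\to\infty.
\end{equation}
Moreover, given $\epsilon>0$, for all large $M$ and all $\rho$ with $M\leq\abs\rho\leq2M$ we can write $m_q=S_\rho+K_\rho$, where
\begin{equation}\label{decomposition}
\norm{S_\rho}\lesssim\epsilon,\qquad\E\norm{K_\rho}_\HS^2\lesssim\epsilon^2M^{n-3}.
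\end{equation}
\end{theorem}

\begin{proof}
The limit \eqref{source} follows from \eqref{haar}, Lemma~\ref{average} and dominated convergence.

Since $2<3\leq n$, we have $q=\dv F$ with $F\in L^2\cap L^3\cap L^n$. Approximating $F$ by test functions, we may write $q=q_0+\epsilon\dv G$, where $q_0\in C_c^\infty(\R^n)$, $G\in L^2$ and $\norm G_3,\norm G_n\leq1$. Let $m_{\dv G}=S+K$ as in Lemma~\ref{split}, and set
\[
S_\rho=m_{q_0}+\epsilon S,\qquad K_\rho=\epsilon K .
\]
Because $w\geq M$, we have $\norm{m_{q_0}}\leq\norm{q_0}_\infty/M$. Thus $\norm{S_\rho}\lesssim\epsilon$ for large $M$.

The formula for the kernel shows that $\norm K_\HS$ is measurable in $\rho$. In \eqref{hs}, substitute $\xi=\tau U\theta$. If $\xi\in A_\mu$ and $\mu<M$, then $\theta$ lies in the set $\{d_*\leq2\mu/M\}$. This set is independent of $\tau$ and $U$, is contained in $\{\abs\theta\leq2\}$, and has measure $O(\mu^2/M^2)$ by \eqref{volume}. Lemma~\ref{average} now gives
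\begin{align*}
\E\norm K_\HS^2&\lesssim\sum_{\mu<M}\frac{M^n}{\mu M}\cdot\frac{\mu^2}{M^2}\,\norm{G^\mu}_2^2\\
&\leq M^{n-3}\int\abs G^2\sum_{\mu<\abs G}\mu\,dx\leq2M^{n-3}\norm G_3^3 .\qedhere
\end{align*}
\end{proof}

\section{Localization}

We need three standard consequences of the uncertainty principle. The first two are versions of the localization estimates in \cite{HT13}, and the third is an $L^2$ trace inequality of the type used in \cite{AH76}.

\begin{lemma}\label{local}
For fixed $\chi\in C_c^\infty(\R^n)$,
\begin{equation}\label{cutoff}
\norm{\chi u}_X\lesssim\norm u_X .
\end{equation}
There is $c_0>0$, depending only on $n$ and $B$, such that
\begin{equation}\label{carleman}
\norm{P_{\pm\rho}\phi}_{X^*}\geq3c_0\norm\phi_X\quad\text{for all }\phi\in C_c^\infty(B).
\end{equation}
If $f\in X^*$ is supported in $\overline B$, then
\begin{equation}\label{trace}
\int_{\Sigma_\rho}\abs{\pair{f,e_\xi}}^2\,d\sigma(\xi)\lesssim\tau^{3-n}\norm f_{X^*}^2 .
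\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weight}, the function $w^{1/2}\abs{\widehat{\chi u}}$ is dominated by the convolution of $w^{1/2}\abs{\hat u}$ with the integrable function $(1+\abs\xi)\abs{\hat\chi(\xi)}$. This gives \eqref{cutoff}.

For \eqref{carleman}, let $0<\delta\leq1$. On $\{d\leq\delta\}$ we have $\abs{\xi_1}\leq\delta$ and $w\leq4\tau$. Plancherel's theorem in $x'$ and Cauchy--Schwarz in $x_1$ give $\int\abs{\hat\phi(\xi_1,\xi')}^2\,d\xi'\lesssim\norm\phi_2^2$ for every $\xi_1$. Therefore
\[
\int_{d\leq\delta}w\abs{\hat\phi}^2\,d\xi\lesssim\delta\tau\norm\phi_2^2\leq\delta\norm\phi_X^2 .
\]
Fix $\delta$ so small that the left side is at most $\frac12\norm\phi_X^2$. On $\{d>\delta\}$ we have $w\lesssim\abs{p_{\pm\rho}}$ by \eqref{symbol}, so
\[
\norm\phi_X^2\leq2\int_{d>\delta}w\abs{\hat\phi}^2\,d\xi\lesssim\int w^{-1}\abs{p_{\pm\rho}\hat\phi}^2\,d\xi=\norm{P_{\pm\rho}\phi}_{X^*}^2 .
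\]

For \eqref{trace}, take $\chi=1$ near $\overline B$, so that $\pair{f,e_\xi}=\int\hat f(-\eta)\hat\chi(\eta-\xi)\,d\eta$. If $\xi\in\Sigma_\rho$, then $w(\xi)=\tau$, and \eqref{weight} gives $\int w(\eta)\abs{\hat\chi(\eta-\xi)}\,d\eta\lesssim\tau$. By Cauchy--Schwarz,
\[
\abs{\pair{f,e_\xi}}^2\lesssim\tau\int\abs{\hat\chi(\eta-\xi)}\,\frac{\abs{\hat f(-\eta)}^2}{w(\eta)}\,d\eta .
\]
Every unit cube has $\sigma$-measure $O(\tau^{2-n})$, and $\hat\chi$ decays rapidly. Hence $\int\abs{\hat\chi(\eta-\xi)}\,d\sigma(\xi)\lesssim\tau^{2-n}$ uniformly in $\eta$, and \eqref{trace} follows.
\end{proof}

\section{Solutions of least norm}

Let $q$ be admissible and $\xi\in\Sigma_\rho$. The function \eqref{ansatz} solves $(-\Delta+q)v=0$ in $B$ exactly when
\begin{equation}\label{cgo}
(P_\rho+q)(e_\xi+\psi)=0\quad\text{in }B.
\end{equation}

\begin{theorem}\label{solutions}
Equation \eqref{cgo} has a solution $\psi\in X$ of least norm. This norm $R_q(\rho,\xi)$ is a Borel function of $(\rho,\xi)$, and
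\[
\E\int_{\Sigma_\rho}R_q(\rho,\xi)^2\,d\sigma(\xi)\to0\quad\text{as }M\to\infty .
\]
\end{theorem}

\begin{proof}
We begin with the usual duality argument (compare \cite{CR16}). Let $L=P_{-\rho}+q$, and let $V$ be the closure of $LC_c^\infty(B)$ in $X^*$. The elements of $V$ are supported in $\overline B$, so $\ell_\xi(f)=\pair{f,e_\xi}$ is a continuous functional on $V$. Equation \eqref{cgo} says that
\[
\pair{f,\psi}=-\ell_\xi(f)\quad\text{for all }f\in V.
\]
By the Riesz representation theorem there is a solution of least norm, and $R_q(\rho,\xi)$ is the norm of $\ell_\xi$ on $V$. Since $P_\rho e_\xi=0$, we have
\begin{equation}\label{functional}
\ell_\xi(L\phi)=\pair{qe_\xi,\phi},\qquad\phi\in C_c^\infty(B).
\end{equation}
Thus $R_q$ is the supremum of $\abs{\pair{qe_\xi,\phi}}$ over those $\phi$ with $\norm{L\phi}_{X^*}<1$. For fixed $\phi$ both quantities are continuous in $(\rho,\xi)$, so $R_q$ is lower semicontinuous.

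Now write $m_q=S_\rho+K_\rho$ as in Theorem~\ref{estimates}, with $\epsilon$ small enough that $\norm{S_\rho}\leq c_0$, and fix $\rho$. The operator $K_\rho^*K_\rho$ on $X$ has $N\leq c_0^{-2}\norm{K_\rho}_\HS^2$ eigenvalues greater than $c_0^2$, counted with multiplicity. Let $D$ consist of the $\phi\in C_c^\infty(B)$ which are orthogonal in $X$ to the corresponding eigenvectors. For $\phi\in D$ we have $\norm{K_\rho\phi}_{X^*}\leq c_0\norm\phi_X$, and so \eqref{carleman} gives
\[
\norm{L\phi}_{X^*}\geq c_0\norm\phi_X .
\]
By \eqref{functional}, the norm of $\ell_\xi$ on $V_0:=\overline{LD}$ is at most $c_0^{-1}\norm{qe_\xi}_{X^*}$.

Since $D$ has codimension at most $N$ in $C_c^\infty(B)$, the space $V_0$ has codimension at most $N$ in $V$. Let $\{f_j\}$ be an orthonormal basis of $V\ominus V_0$. By Pythagoras' theorem,
\[
R_q(\rho,\xi)^2\leq c_0^{-2}\norm{qe_\xi}_{X^*}^2+\sum_j\abs{\pair{f_j,e_\xi}}^2 .
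\]
The $f_j$ do not depend on $\xi$, so we may apply \eqref{trace} to each of them. This gives
\[
\int_{\Sigma_\rho}R_q(\rho,\xi)^2\,d\sigma(\xi)\lesssim\int_{\Sigma_\rho}\norm{qe_\xi}_{X^*}^2\,d\sigma(\xi)+M^{3-n}\norm{K_\rho}_\HS^2 .
\]
By Theorem~\ref{estimates}, the average of the right side is $o(1)+O(\epsilon^2)$ as $M\to\infty$. The left side does not involve $\epsilon$, which may be taken arbitrarily small.
\end{proof}

\section{Proof of the main theorem}

We use the following boundary determination theorem of Brown \cite{Bro01}; see also \cite[Theorem 1.1(A)]{PV20}.

\begin{theorem}\label{boundary}
Let $\Omega$ be a bounded Lipschitz domain, and let $\gamma_1,\gamma_2\in W^{1,n}(\Omega)$ be uniformly elliptic. If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then the traces of $\gamma_1$ and $\gamma_2$ agree almost everywhere on $\partial\Omega$.
\end{theorem}

Let $\gamma_1,\gamma_2$ satisfy the hypotheses of Theorem~\ref{main}. By Sobolev extension, truncation and a cutoff, extend $\gamma_1$ to a uniformly elliptic function on $\R^n$ such that $\gamma_1-1\in W^{1,n}$ has compact support in $B$. Set $\gamma_2=\gamma_1$ outside $\Omega$. Theorem~\ref{boundary} gives $\gamma_2-\gamma_1\in W_0^{1,n}(\Omega)$, so the extension of $\gamma_2$ has the same properties. Put
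\[
h_j=\tfrac12\log\gamma_j,\qquad q_j=\Delta h_j+\abs{\nabla h_j}^2 .
\]
The next lemma is the classical reduction to the Schr\"odinger equation \cite{SU87,Ale88,Bro96,BT03}. We include the proof at the present regularity.

\begin{lemma}\label{reduction}
The potentials $q_1,q_2$ are admissible. If $v_j\in H^1(B)$ solves $(-\Delta+q_j)v_j=0$ in $B$ for $j=1,2$, then
\begin{equation}\label{identity}
\pair{q_1v_1,v_2}=\pair{q_2v_2,v_1}.
\end{equation}
Finally, if $q_1=q_2$, then $\gamma_1=\gamma_2$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $\Delta$. Then $q_j=\dv F_j$ with
\[
F_j=\nabla h_j+\nabla\Gamma*\abs{\nabla h_j}^2 .
\]
The function $\abs{\nabla h_j}^2\in L^{n/2}$ has compact support, so it also lies in $L^{2n/(n+2)}$. Both exponents exceed one, and the Hardy--Littlewood--Sobolev inequality gives $F_j\in L^n\cap L^2$.

Let $\Lambda_j^B$ be the Dirichlet-to-Neumann map of $\gamma_j$ on $B$. For real $f$, Dirichlet's principle shows that $\pair{\Lambda_j^Bf,f}$ is the minimum of
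\[
\int_{B\setminus\Omega}\gamma_j\abs{\nabla u}^2\,dx+\pair{\Lambda_{\gamma_j}(u|_{\partial\Omega}),u|_{\partial\Omega}}
\]
over real $u\in H^1(B)$ with trace $f$. This expression is independent of $j$, so $\Lambda_1^B=\Lambda_2^B$ by polarization. By Sobolev embedding, multiplication by $e^{\pm h_j}$ preserves $H^1(B)$, and it does not change traces on $\partial B$. For $v\in H^1(B)$ the product rule gives
\[
\int_B\nabla v_j\cdot\nabla v\,dx+\pair{q_jv_j,v}=\int_B\gamma_j\nabla(e^{-h_j}v_j)\cdot\nabla(e^{-h_j}v)\,dx .
\]
Taking $v\in H_0^1(B)$, we see that $e^{-h_j}v_j$ solves the conductivity equation. So for general $v$ the right side is $\pair{\Lambda_j^B(v_j|_{\partial B}),v|_{\partial B}}$. Choose $v=v_2$ when $j=1$ and $v=v_1$ when $j=2$. The symmetry of $\Lambda_1^B=\Lambda_2^B$ then gives \eqref{identity}.

If $q_1=q_2$, then $g=h_1-h_2$ satisfies $\Delta g+\nabla(h_1+h_2)\cdot\nabla g=0$. Testing against $e^{h_1+h_2}g\in H_0^1(B)$ gives $\int e^{h_1+h_2}\abs{\nabla g}^2\,dx=0$. Since $g$ has compact support, $g=0$.
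\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $r>0$ and let $M>r$. With $\rho=\tau U_1$, the vectors
\[
\xi=rU_3+\sqrt{\tau^2-r^2}\,U_2,\qquad\eta=rU_3-\sqrt{\tau^2-r^2}\,U_2
\]
lie on $\Sigma_\rho=\Sigma_{-\rho}$, and $\xi+\eta=2rU_3$. Theorem~\ref{solutions} provides solutions
\[
v_1=e^{\rho\cdot x}(e_\xi+\psi_1),\qquad v_2=e^{-\rho\cdot x}(e_\eta+\psi_2)
\]
of $(-\Delta+q_j)v_j=0$ in $B$, with $\norm{\psi_1}_X=R_{q_1}(\rho,\xi)$ and $\norm{\psi_2}_X=R_{q_2}(-\rho,\eta)$.

We handle the products of remainders with the equation, so that no bound on $\norm{m_{q_j}}$ is needed. Let $\chi\in C_c^\infty(B)$ equal one near the supports of $q_1$ and $q_2$. Testing \eqref{cgo} for $\psi_1$ against $\chi\psi_2\in H_0^1(B)$ gives
\[
\pair{q_1(e_\xi+\psi_1),\psi_2}=-\pair{P_\rho\psi_1,\chi\psi_2},
\]
and there is a similar identity for $\psi_2$. Therefore
\begin{align*}
\pair{q_1v_1,v_2}&=\pair{q_1,e_{\xi+\eta}}+\pair{q_1e_\eta,\psi_1}-\pair{P_\rho\psi_1,\chi\psi_2},\\
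\pair{q_2v_2,v_1}&=\pair{q_2,e_{\xi+\eta}}+\pair{q_2e_\xi,\psi_2}-\pair{P_{-\rho}\psi_2,\chi\psi_1}.
\end{align*}
The left sides agree by \eqref{identity}. Using $\norm{P_{\pm\rho}}\lesssim1$ and \eqref{cutoff}, we obtain
\[
\abs{\pair{q_1-q_2,e_{2rU_3}}}\lesssim R_{q_1}(\rho,\xi)^2+R_{q_2}(-\rho,\eta)^2+\norm{q_1e_\eta}_{X^*}^2+\norm{q_2e_\xi}_{X^*}^2 .
\]

Now apply $\E$. By \eqref{haar}, Theorem~\ref{solutions} and \eqref{source}, the average of the right side tends to zero as $M\to\infty$. The average of the left side is a fixed multiple of the mean of $\abs{\hat q_1-\hat q_2}$ over the sphere of radius $2r$, which does not depend on $M$. The continuous function $\hat q_1-\hat q_2$ therefore vanishes on this sphere for every $r>0$. Hence $q_1=q_2$, and Lemma~\ref{reduction} gives $\gamma_1=\gamma_2$.
\end{proof}

\end{document}
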